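\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\arraystretch}{1.3}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ai}{\mathcal A_\infty}
\newcommand{\ty}[1]{\textup{\texttt{#1}}}

\begin{document}

\title{Serre's constant of elliptic curves over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

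\begin{abstract}
Serre's constant of a non-CM elliptic curve records, for each prime $p$, the first power of $p$ modulo which the image of Galois fails to contain $\SL_2$. Assuming Serre's Uniformity Conjecture, Daniels and Gonz\'alez-Jim\'enez found the 22 values that occur for infinitely many $j$-invariants over $\Q$. We determine the values that occur infinitely often over an arbitrary number field, with no unproved hypothesis. There are never more than 37 of them. We also describe how often each value occurs, and over $\Q$ we prove an asymptotic formula for each of the 22. In particular, almost every rational point of $X_{\rm ns}^+(11)$ has Serre's constant exactly $11$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $E/K$ an elliptic curve without complex multiplication (non-CM). The Galois action on the $n$-torsion of $E$ gives a representation
$$\rho_{E,n}:\Gal(\overline K/K)\longrightarrow \GL_2(\Z/n\Z),$$
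whose image we call $G_E(n)$. Its determinant is the cyclotomic character, so $G_E(n)$ is as large as $K$ permits exactly when it contains $\SL_2(\Z/n\Z)$.

\begin{definition}
\emph{Serre's constant} of $E/K$ is $A(E)=\prod_p p^{k_p}$. Here $k_p$ is the least $k\ge1$ with $G_E(p^k)\not\supseteq\SL_2(\Z/p^k\Z)$, and $k_p=0$ if there is no such $k$.
\end{definition}

The product is finite by Serre's open image theorem \cite{Se72}, and it depends only on $K$ and $j_E$ (Lemma \ref{twist}). For $K=\Q$ this is the constant of Daniels and Gonz\'alez-Jim\'enez \cite{DGJ}. Let $\Ai(K)$ be the set of integers that equal $A(E)$ for infinitely many $j_E\in K$.

Serre asked whether the prime factors of $A(E)$ are bounded in terms of $K$. A positive answer is known as the Uniformity Conjecture. The main theorem of \cite{DGJ} states that, under this conjecture,
\begin{equation}\label{Qlist}
\Ai(\Q)=\{1,2,\dots,15,20,21,24,28,40,56,104\}.
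\end{equation}
Using work of Lemos, the authors note that the hypothesis is needed only for $4,8,9,11,20$ and $21$. Over a general number field, Zywina \cite{Z24} describes the Galois images, outside a finite set of $j$-invariants, of those curves for which $A(E)$ has no prime factor above $19$. Very recently Turcas \cite{Tu} deduced uniformity from the Bombieri--Lang conjecture. He also reports an announcement of both conjectures by Alp\"oge, for which proofs had not been released. We use neither conjecture.

The set $\Ai(K)$ depends on how $K$ meets the $2$-power and $3$-power cyclotomic towers. We use the following notation.
\begin{itemize}
\item $\mathcal C_2$ is the group of classes $c\in K^\times/K^{\times2}$ that become squares in $K(\mu_{2^\infty})$. For such a class, $n(c)$ is the least $2^k\ge2$ such that $c$ is a square in $K(\mu_{2^k})$.
\item $\mathcal C_3$ is the group of classes $b\in K^\times/K^{\times3}$ that become cubes in $K(\mu_{3^\infty})$. For such a class, $m(b)$ is the least $3^k\ge3$ such that $b$ is a cube in $K(\mu_{3^k})$.
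\end{itemize}
By Kummer theory $\mathcal C_2$ has order $2$ or $4$. The values of $n(c)$ are $2$, also $4$ if $\sqrt{-1}\notin K$, and at most one higher power of $2$. The group $\mathcal C_3$ is trivial unless $\mu_3\subset K$. In that case it has order $3$, and its nontrivial classes have $m(b)=3\cdot\#\mu_{3^\infty}(K)$.

Our main theorem is the following.

\begin{theorem}\label{main}
Let $K$ be any number field. Then $\Ai(K)$ consists exactly of the integers below, where $n=n(c)$ and $m=m(b)$, with $c$ running over $\mathcal C_2$ and $b$ over $\mathcal C_3$.

\smallskip\noindent
{\rm(A)} $1,4,5,7,9,11,13,20,21$; \quad $n,3n,5n,7n$; \quad $m,2m,4m,5m$.

\smallskip\noindent
{\rm(B)} $28$ and $7m$ if $\sqrt{-7}\in K$; \quad $33$ if $\sqrt{-11}\in K$.

\smallskip\noindent
{\rm(C)} Each $N$ in the following table for which the adjacent genus $1$ curve has infinitely many $K$-points. The last two rows are present only if $\sqrt{-11}\in K$, and $s$ is then either square root of $-11$.
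$$
\begin{array}{|c|l|}\hline
N&\text{Curve}\\\hline
17&X_0(17)\\
19&X_0(19)\\
13n&cy^2=x^3+6x^2+13x\\
7m&y^3=b(x^3-7x^2+7x+7)\\
nm&cy^2=bx^3-1728\\
11n&-cy^2=x^3+4x^2+\frac{7-5s}{2}x+4-6s\\
11m&by^3=x^2-3x+5-s\\\hline
\end{array}
$$
\end{theorem}

Counting the possibilities gives $\#\Ai(K)\le37$. The set can lose elements as well as gain them when $K$ grows. For example, $8\notin\Ai(\Q(\sqrt{-2}))$ and $28\notin\Ai(\Q(\sqrt{-1}))$, whereas $18,36,45\in\Ai(\Q(\sqrt{-3}))$. For most fields the answer is short.

\begin{corollary}\label{generic}
The equality \eqref{Qlist} holds unconditionally. More generally, suppose that $K$ contains none of $\sqrt{-1},\sqrt{\pm2},\sqrt{-3},\sqrt{-11}$. Then $\Ai(K)$ is obtained from \eqref{Qlist} by adding those of $17,19,26,52$ for which the elliptic curve \ty{17a1}, \ty{19a1}, \ty{52a1}, \ty{208c1}, respectively, has positive rank over $K$.
\end{corollary}

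In Section \ref{results} we state finer results, which count the $j$-invariants with a given Serre's constant. Sections \ref{types} and \ref{fiber} deal with the small primes and Section \ref{large} with the large ones. The proofs are completed in Section \ref{proofs}.

\begin{remark}
Several ideas come from earlier work. Over $\Q$, a prime in the denominator of $j_E$ bounds the non-surjective primes; see \cite{Se72,Z15b}. Producing infinitely many curves with a prescribed image from such a prime follows Zywina's treatment of adelic indices over $\Q$ \cite{Z15a}. Density one results for families over $\PP^1_\Q$ are due to Cojocaru, Grant and Jones \cite{CGJ}. The role of $\sqrt\Delta$ and $\sqrt[3]\Delta$ over number fields appears in \cite{Z10}. Our density argument on genus $1$ curves is related to the elliptic sieve of \cite{Ko,BLMN}, and the Manin--Drinfeld theorem is what makes it apply at the cusps.
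\end{remark}

\noindent\textit{Notation.} Groups carry the labels of \cite{DGJ}, and elliptic curves over $\Q$ their Cremona labels. Curves are smooth and projective. Fiber products are taken over the $j$-line and normalized. For a finite place $v$, the valuation is normalized and $q_v$ is the size of the residue field.

\section{Results on the distribution of Serre's constants}\label{results}

Let $H$ be the multiplicative height on $\PP^1(K)$ relative to $K$, so that the number of points with $H\le B$ has order $B^2$. For $J\subseteq K$ write $J(B)=\#\{j\in J:H(j)\le B\}$. Let $\nu_N(B)$ be the number of non-CM $j\in K$ with $H(j)\le B$ and Serre's constant $N$.

\begin{theorem}\label{countQ}
Let $K=\Q$. For each $N\in\Ai(\Q)$ there is a constant $\kappa_N>0$ such that
$$\nu_N(B)\sim\kappa_N\sqrt{\log B}\quad\text{if }N\in\{11,21,104\},\qquad \nu_N(B)\sim\kappa_NB^{2/d}\quad\text{otherwise},$$
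where $d$ is as follows.
$$
\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|}\hline
N&1&2,4,8&3&5&6,7,12,24&10,20,40&13&14,28,56&15&9\\\hline
d&1&2&3&5&8&10&14&16&18&27\\\hline
\end{array}
$$
\end{theorem}

The constants $\kappa_{11},\kappa_{21},\kappa_{104}$ are computed in Remark \ref{constants}.

\begin{theorem}\label{countK}
Let $K$ be any number field and $N\in\Ai(K)$. Then either $\nu_N(B)\sim\kappa B^{2/d}$ for some $\kappa>0$ and some integer $d\ge1$, or $\nu_N(B)\asymp(\log B)^{r/2}$ for some integer $r\ge1$. If $r=1$, then $\nu_N(B)\sim\kappa\sqrt{\log B}$ for some $\kappa>0$.
\end{theorem}

Both theorems rest on a statement about arbitrary modular curves. Let $\mathcal G(M)\subseteq\GL_2(\Z/M\Z)$ be the group of matrices whose determinant lies in the image of the mod $M$ cyclotomic character of $K$. Fix a primitive $M$-th root of unity, and use only bases of $E[M]$ with that Weil pairing. Then $G_E(M)$ is well defined up to conjugacy in $\mathcal G(M)$.

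Call $G\subseteq\mathcal G(M)$ \emph{admissible} if $-I\in G$ and $\det G=\det\mathcal G(M)$. Such a group has a geometrically irreducible modular curve $X_G/K$ with a map $j:X_G\to\PP^1$. The fiber above $j_E\ne0,1728$ is the Galois set $\mathcal G(M)/G$, with action through $\rho_{E,M}$. The cusps and CM points in $X_G(K)$ are finite in number, and we ignore them when counting.

\begin{theorem}\label{largeprimes}
Let $6\mid M$ and let $G\subseteq\mathcal G(M)$ be admissible. Let $J_G$ be the set of non-CM $j_E\in K$ with $\pm G_E(M)$ conjugate to $G$. Let $J_G^*\subseteq J_G$ be the subset on which every prime factor of $A(E)$ divides $M$. If $J_G$ is infinite, then one of the following holds for some $\kappa>0$.
\begin{enumerate}
\item $X_G\simeq\PP^1_K$ and $J^*_G(B)\sim J_G(B)\sim\kappa B^{2/d}$, where $d=\deg j$.
\item $X_G$ is an elliptic curve of rank $r\ge1$, and $J_G^*(B)\asymp J_G(B)\sim\kappa(\log B)^{r/2}$. If $r=1$, then $J_G^*(B)\sim J_G(B)$.
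\end{enumerate}
\end{theorem}

\begin{remark}
For $r\ge2$ we obtain only the order of magnitude of $J_G^*(B)$. We also do not determine the values of $A(E)$ that occur finitely often. Over $\Q$ these are predicted by \cite[Conjecture 12]{DGJ}, which contains Serre's question with the bound $37$ and is not proved here.
\end{remark}

\section{Quadratic twists and types of prime power level}\label{types}

\begin{lemma}\label{twist}
If $G\subseteq\GL_2(\Z/n\Z)$ and $\pm G\supseteq\SL_2(\Z/n\Z)$, then $G\supseteq\SL_2(\Z/n\Z)$. Consequently $A(E)$ depends only on $K$ and $j_E$.
\end{lemma}

\begin{proof}
The group $G$ contains one of $\pm\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, hence its square $-I$. Non-CM curves with the same $j$-invariant are quadratic twists, so they have the same groups $\pm G_E(n)$.
\end{proof}

We now single out some modular curves over $K$, which we call \emph{types}. Each has a prime power \emph{level}.
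\begin{itemize}
\item At $2$, the types are $\ty{2B}=X_0(2)$ of level $2$, $\ty{4X7}=X_{\rm ns}^+(4)$ of level $4$, and for each $c\in\mathcal C_2$ the curve $Y_c:\ j=1728+cy^2$ of level $n(c)$.
\item At $3$, the types are $\ty{3B}=X_0(3)$ of level $3$, Elkies' curve \ty{9XE} \cite{El} of level $9$, and for each $b\in\mathcal C_3$ the curve $Z_b:\ j=bx^3$ of level $m(b)$.
\item At $p\ge5$ all types have level $p$. They are the curves $p\ty B$, $p\ty{Ns}$, $p\ty{Nn}$ of the Borel subgroup and the two Cartan normalizers, and the curves $p\ty{S4}$, $p\ty{A5}$ of the subgroups $S_4$ and (when present) $A_5$ of $\PGL_2(\F_p)$. We omit \ty{5A5}, which contains $\SL_2(\F_5)$, and \ty{5Ns}, which is contained in \ty{5S4}.
\end{itemize}
If $S_4$ or $A_5$ lies in $\PSL_2(\F_p)$, the corresponding type exists only when $K$ contains the quadratic subfield of $\Q(\mu_p)$, and it then comes in two conjugate versions. This applies to \ty{7S4} and \ty{11A5}.

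The curves $Y_c$ and $Z_b$ are modular of the stated levels because $\sqrt{j-1728}$ and $\sqrt[3]{j}$ are modular functions of levels $2$ and $3$. Over $\Q$, the curves $Y_1,Y_{-1},Y_{-2},Y_2,Z_1$ are \ty{2Cn}, \ty{4X3}, \ty{8X4}, \ty{8X5}, \ty{3Nn}.

We write $X_\tau$ for the curve of a type $\tau$, and say that $E$ \emph{has type} $\tau$ if $j_E\in j(X_\tau(K))$. For $K=\Q$, the cases $p=2,3$ of the next result are due to T. and V. Dokchitser \cite{DD} and to Elkies \cite{El}.

\begin{proposition}\label{primepower}
Let $E/K$ be non-CM. The $p$-part of $A(E)$ is the least level of a type at $p$ that $E$ has, and it is $1$ if there is no such type.
\end{proposition}

\begin{proof}
If $E$ has a type of level $p^k$, then $G_E(p^k)\not\supseteq\SL_2(\Z/p^k\Z)$. It remains to show that if $p^k\,\|\,A(E)$ with $k\ge1$, then $E$ has a type of level at most $p^k$.

Let $p\ge5$. If $G_E(p)\supseteq\SL_2(\F_p)$, then the commutator subgroup of $G_E(p^k)$ surjects onto $\SL_2(\F_p)$, so it equals $\SL_2(\Z/p^k\Z)$ by \cite[IV.3.4]{Se68}. Hence $k=1$. The claim now follows from the classification of subgroups of $\GL_2(\F_p)$ \cite[\S2]{Se72}, since every $A_4\subset\PGL_2(\F_p)$ lies in an $S_4$.

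Let $p\in\{2,3\}$ and $k=1$. A proper subgroup of $\GL_2(\F_2)=S_3$ gives type \ty{2B} or $Y_1$. A subgroup of $\PGL_2(\F_3)=S_4$ not containing $A_4$ either fixes a point or is a $2$-group, which gives type \ty{3B} or $Z_1$.

Finally let $p\in\{2,3\}$ and $k\ge2$. Put $S=G_E(p^k)\cap\SL_2(\Z/p^k\Z)$. This is the image of the absolute Galois group of $K(\mu_{p^k})$. Since $G_E(p)\supseteq\SL_2(\F_p)$, the reduction of $S$ modulo $p$ contains the commutator subgroup of $\SL_2(\F_p)$, which has index $p$. If it equals that subgroup, then $j_E-1728$ is a square ($p=2$) or $j_E$ is a cube ($p=3$) in $K(\mu_{p^k})$. In that case $E$ has a type $Y_c$ or $Z_b$ of level at most $p^k$.

Otherwise $S$ surjects onto $\SL_2(\F_p)$. We claim that its image $\overline S$ in $\SL_2(\Z/p^2\Z)$ is proper. For $i\ge1$ and $U^2\equiv0\pmod p$ we have
$$(I+p^iU)^p\equiv I+p^{i+1}U\pmod{p^{i+2}},$$
and the matrices of square zero span $\mathfrak{sl}_2(\F_p)$. So surjectivity modulo $p^2$ would give $S=\SL_2(\Z/p^k\Z)$ by induction, which proves the claim.

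If $p=2$, the image of $\overline S$ in $\SL_2(\Z/4\Z)/\{\pm I\}\simeq S_4$ is proper by Lemma \ref{twist} and surjects onto $S_3$. It is therefore a point stabilizer. The normalizer of $\pm\overline S$ in $\GL_2(\Z/4\Z)$ is then the index $4$ group \ty{4X7}.

If $p=3$, then $\mathfrak{sl}_2(\F_3)$ is an irreducible $\SL_2(\F_3)$-module, so $\overline S$ is a complement to it in $\SL_2(\Z/9\Z)$. The normal subgroup $Q_8\subset\SL_2(\F_3)$ has order prime to $3$ and no nonzero invariants on this module. Hence $H^0$ and $H^1$ vanish, so the complements are self-normalizing and all conjugate. The normalizer of $\overline S$ in $\GL_2(\Z/9\Z)$ is thus the index $27$ group \ty{9XE}.

In both cases $G_E(p^2)$ normalizes $\overline S$, so $E$ has type \ty{4X7} or \ty{9XE}.
\end{proof}

From now on a \emph{type} may also be a list $\tau=[\tau_1,\dots,\tau_t]$ of types at distinct primes, possibly empty. Its level is the product of the levels, and $X_\tau$ is the fiber product of the $X_{\tau_i}$. There are finitely many types of each level, and every non-CM curve $E$ has a type of level $A(E)$.

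\section{Fiber products of modular curves}\label{fiber}

\subsection{Types of genus at most one}

For a modular curve let $d=\deg j$. Let $e_2$ and $e_3$ be the numbers of unramified points above $1728$ and $0$, and $e_\infty$ the number of cusps.

\begin{lemma}\label{product}
Let $X$ and $X'$ be modular curves of coprime levels. Their fiber product is geometrically irreducible, each of its four invariants is the product of those of $X$ and $X'$, and its genus $g$ satisfies
\begin{equation}\label{genus}
12(g-1)=dd'-3e_2e_2'-4e_3e_3'-6e_\infty e_\infty'.
\end{equation}
If $d'>1$, the fiber product is ramified over $X$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $\SL_2(\Z)$ acts transitively on the product of the two coset spaces. The numbers $e_2$ and $e_3$ count fixed points of elements, so they multiply. The cusp widths of $X$ are prime to those of $X'$, so exactly one point lies above each pair of cusps. Formula \eqref{genus} is now Riemann--Hurwitz.

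The conjugates of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ generate $\SL_2(\Z)$. So if $d'>1$, some cusp of $X'$ has width greater than $1$, and this gives ramification above the cusps of $X$.
\end{proof}

By the tables of \cite{CP}, the types of prime power level and genus $0$ are those of Table \ref{invariants} in the Appendix. Those of genus $1$ are \ty{11B}, \ty{11Nn}, \ty{11S4}, \ty{17B} and \ty{19B}.

\begin{proposition}\label{pairs}
The types that involve at least two primes and have genus at most $1$ are the pairs with entry $0$ or $1$ in Table \ref{genera}.
\end{proposition}

\begin{proof}
A ramified cover of a curve of positive genus has genus at least $2$. So by Lemma \ref{product}, every proper sublist of such a type has genus $0$.

Consider \ty{9XE} and the types in Table \ref{invariants} at primes $p\ge5$. They all satisfy
$$3e_2^2+4e_3^2+6e_\infty^2\le d^2,$$
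with equality only for \ty{5B} and \ty{5S4}. By Cauchy--Schwarz, the right side of \eqref{genus} is positive for any two of them at distinct primes. Table \ref{genera} evaluates \eqref{genus} for all remaining pairs.

The only triple whose three pairs all have genus $0$ is $[\ty{2B},Z_b,\ty{5B}]$. Its invariants are $(54,6,0,4)$, so its genus is $2$.
\end{proof}

The curves in Theorem \ref{main}(C) are, in order, those of the types
\begin{equation}\label{Ctypes}
\ty{17B},\quad\ty{19B},\quad[Y_c,\ty{13B}],\quad[Z_b,\ty{7Nn}],\quad[Y_c,Z_b],\quad[Y_c,\ty{11A5}],\quad[Z_b,\ty{11A5}].
\end{equation}
Indeed, the $j$-maps in \cite[Table 1]{DGJ} show that $j-1728$ is $x(x^2+6x+13)$ times a square on \ty{13B}. They also show that $j$ is $(x^3-7x^2+7x+7)^{-1}$ times a cube on \ty{7Nn}. On \ty{11A5} we have Klein's formulas \cite{Kl}:
\begin{align*}
-j&=(x^2-3x+5-s)\left(x^3+x^2-\tfrac{3+3s}2x+\tfrac{7-s}2\right)^3,\\
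1728-j&=\left(x^3+4x^2+\tfrac{7-5s}2x+4-6s\right)\left(x^4-2x^3+\tfrac{3-3s}2x^2+(5+s)x-\tfrac{15+3s}2\right)^2.
\end{align*}
This cover of the $j$-line has no nontrivial automorphism, so these formulas give its model over $K$.

\begin{lemma}\label{ranks}
One of the two curves $[\ty{4X7},\ty{7S4}]$ has infinitely many points over $\Q(\sqrt{-7})$. The curves $[Z_1,\ty{11A5}]$ have infinitely many points over $\Q(\sqrt{-11})$.
\end{lemma}

\begin{proof}
We use the fact that the kernel of reduction of an elliptic curve at an unramified odd prime is torsion-free.

Let $\omega$ be a primitive cube root of unity. The curve $X'=[\ty{4X7},\ty{7Ns}]$ classifies elliptic curves $E$ together with a subring of $\operatorname{End}(E[28])$ isomorphic to $\Z[\omega]/28$, over which $E[28]$ is free. Let $E_0$ and $E_1$ have CM by the orders of discriminant $-3$ and $-27$. Equipped with their endomorphism rings modulo $28$, they give two points of $X'(\Q)$ with different $j$-invariants.

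There is a $3$-isogeny $\varphi:E_0\to E_1$, and it matches the two subrings. In characteristic $3$ the curve $E_0$ is supersingular, so it has a unique subgroup scheme of order $3$. Thus $\varphi$ reduces to the endomorphism $\sqrt{-3}$ followed by an isomorphism. Since $\sqrt{-3}$ commutes with $\Z[\omega]$, that isomorphism also matches the subrings. So the two points are congruent modulo $3$.

The projective image of \ty{7Ns} meets $\PSL_2(\F_7)$ in an $S_3$, which lies in an $S_4$. Hence over $\Q(\sqrt{-7})$ the curve $X'$ maps to one of the genus $1$ curves $[\ty{4X7},\ty{7S4}]$. This map commutes with $j$ and extends to the smooth models away from $14$. The images of our two points are distinct and congruent modulo $3$, so their difference has infinite order.

For $[Z_1,\ty{11A5}]$ put $w=x-3/2$. The equation becomes $w^2=y^3+s-11/4$, and it has the point $(y,w)=(1,1+s/2)$. The double of this point has $y=9/(2+s)^2-2$. As $2+s$ has norm $15$, the double is a nonzero point in the kernel of reduction at a prime above $5$.
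\end{proof}

\subsection{The exponents of the small primes}

Let $A'(E)$ be the largest divisor of $A(E)$ composed of primes $p\le19$. A curve with a type of level $N$ need not have $A'(E)=N$. This can even fail at every rational point of a modular curve of positive rank, as it does for $[\ty{8X5},\ty{3Nn}]$ over $\Q$ \cite[\S5]{DGJ}. The next result rules this out in the cases we need.

\begin{proposition}\label{exact}
Let $\tau$ be a type of level $N$ with $X_\tau(K)$ infinite.
\begin{enumerate}
\item If $X_\tau$ has genus $0$, then $A'=N$ outside a thin subset of $X_\tau(K)$.
\item Suppose that $X_\tau$ has genus $1$, and that either $N$ is squarefree or $\tau$ is one of
$$[\ty{4X7},\ty{5S4}],\ [\ty{4X7},\ty{7S4}],\ [Z_b,\ty{7Nn}],\ [Z_b,\ty{11A5}],\ [Y_c,\ty{11A5}],\ [Y_c,\ty{13B}].$$
Then $A'=N$ outside a finite subset of $X_\tau(K)$.
\item If $\tau=[Y_c,Z_b]$ with $b\neq1$, then $A'=N$ at infinitely many points of $X_\tau(K)$.
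\end{enumerate}
\end{proposition}

\begin{proof}
By Faltings' theorem $X_\tau$ has genus at most $1$, so the prime factors of $N$ are at most $19$. By Proposition \ref{primepower}, a point with $A'\ne N$ has an additional type $\sigma$ of level $p^k$, where $p\le19$ and either $p\nmid N$ or $p^{k+1}\mid N$. It then lifts to a $K$-point along
$$\pi_\sigma:X_\tau\times X_\sigma\longrightarrow X_\tau.$$
There are finitely many such $\sigma$. If $p\nmid N$, the cover $\pi_\sigma$ is geometrically irreducible and ramified by Lemma \ref{product}.

Suppose that $p^{k+1}\mid N$, so that $p\in\{2,3\}$. Let $\tau_p$ be the component of $\tau$ at $p$. If $\sigma$ and $\tau_p$ are both curves $Y$ or both curves $Z$, their classes differ, and no non-CM curve has both types. In every other case, either their degrees are coprime, or one is geometrically of level $p$ and the other is \ty{4X7} or \ty{9XE}, whose geometric group surjects onto $\SL_2(\F_p)$. Either way $\pi_\sigma$ is geometrically irreducible of degree greater than $1$. This proves (1).

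For (2), Faltings' theorem shows that it is enough to prove that these $\pi_\sigma$ are ramified. If $N$ is squarefree, there is no $\sigma$ with $p^{k+1}\mid N$. The first four listed types have $e_2>0$, and each of \ty{2B}, $Y_1$, \ty{3B}, \ty{9XE} is ramified above $1728$. The last two have $e_3>0$, and both \ty{2B} and \ty{4X7} are ramified above $0$.

For (3), note that $b\ne1$ forces $\omega\in K$. Take the unique cusp of $\mathcal E=X_\tau$ as origin. The map $x\mapsto\omega x$ makes $\mathcal E(K)$ a $\Z[\omega]$-module. The cusp has width $6$, so $\pi_\sigma$ is ramified for $\sigma=\ty{4X7}$ and $\sigma=\ty{9XE}$, whose cusps have widths $4$ and $9$. These covers account for finitely many points.

For $\sigma=\ty{2B}$ and $\sigma=\ty{3B}$, the cover $\pi_\sigma$ is unramified of degree $3$ and $4$ respectively. Choose as origin upstairs the point lying over the width $1$ cusp of $X_\sigma$. The automorphism $x\mapsto\omega x$ preserves $j$, so it lifts to the cover and fixes that origin. Thus $\pi_\sigma$ is a $\Z[\omega]$-linear isogeny, and its kernel must be the $\sqrt{-3}$-torsion or the $2$-torsion respectively. Its image on $K$-points is therefore $\sqrt{-3}\,\mathcal E(K)$ or $2\,\mathcal E(K)$.

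The module $\mathcal E(K)$ is infinite and finitely generated, so it surjects onto $\Z[\omega]$. The infinitely many points whose image is prime to $6$ lie in neither subgroup.
\end{proof}

\section{Large primes: proof of Theorem \ref{largeprimes}}\label{large}

We use the following theorem of Larson and Vaintrob \cite[Theorem 1]{LV}. There is a finite set of primes $S_K$, depending only on $K$, with this property. Let $p\notin S_K$, and let $\psi$ be the character of a Galois-stable line in $E[p]$, for an elliptic curve $E/K$. Then $\psi^{12}$ is either the sixth power of the mod $p$ cyclotomic character, or the twelfth power of the reduction of a character occurring in the $p$-adic Tate module (over $\overline\Q_p$) of a CM elliptic curve $E'/K$.

\begin{lemma}\label{local}
For every $z\geq2$ there is a constant $C(K,z)$ with the following property. If $E/K$ has a finite place $v$ with $q_v\le z$ and $-z\le v(j_E)<0$, then every prime factor of $A(E)$ is at most $C(K,z)$.
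\end{lemma}

\begin{proof}
Put $q=q_v$. Suppose that $p\mid A(E)$, with $p\notin S_K$ and $p>4z^{24}$. By Proposition \ref{primepower}, $G_E(p)\not\supseteq\SL_2(\F_p)$. Over $K_v$ the curve $E$ is a quadratic twist of a Tate curve, and $p\nmid v(j_E)$. So $G_E(p)$ contains an element of order $p$. By \cite[Proposition 15]{Se72} it stabilizes a line, with character $\psi$ say.

Let $\phi$ be a Frobenius element at $v$. The Tate uniformization gives $\psi^{12}(\phi)\in\{1,q^{12}\}$.

A CM curve has potentially good reduction. Hence the eigenvalues of $\phi$ on its Tate module are the roots of a monic quadratic polynomial over $\Z$, and have absolute value $q^{1/2}$ \cite[Theorem 3]{ST}. So in both cases of the Larson--Vaintrob theorem, $\psi^{12}(\phi)$ is the reduction of an algebraic integer $\alpha$ of degree at most $2$ whose conjugates have absolute value $q^6$.

It follows that $p$ divides the norm of $\alpha-1$ or of $\alpha-q^{12}$. Both norms are nonzero and have absolute value at most $4q^{24}$, a contradiction.
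\end{proof}

Let $V_z\subseteq X_G(K)$ be the set of points whose $j$-invariant satisfies the hypothesis of Lemma \ref{local}. Densities in $X_G(K)$ are taken with respect to $H\circ j$.

\begin{lemma}\label{density}
Suppose that $X_G$ is $\PP^1_K$ or an elliptic curve of rank $1$. Then the upper density of $X_G(K)\setminus V_z$ tends to $0$ as $z\to\infty$.
\end{lemma}

\begin{proof}
It is enough to prove two statements.
\begin{itemize}
\item[(i)] For each $\varepsilon>0$ there is a finite set $\Sigma$ of finite places such that the points $R$ with $j(R)$ integral at every $v\in\Sigma$ have upper density less than $\varepsilon$.
\item[(ii)] For fixed $v$, the upper density of the points with $v(j(R))<-z$ tends to $0$ as $z\to\infty$.
\end{itemize}

\noindent$\bullet$ \emph{Genus $0$.} Since $H(j(t))\asymp H(t)^d$, we may order the points by $H(t)$. They are then equidistributed in $\prod_{v\in\Sigma}\PP^1(K_v)$ for the standard measure \cite{Pe}. This gives (ii).

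Let $v$ split completely in the field of definition of a cusp. Apart from finitely many such $v$, every $t$ congruent to that cusp has $v(j(t))<0$. For a set $\Sigma$ of these places, the density in (i) is at most $\prod_{v\in\Sigma}(1-\frac1{q_v+1})$. By Chebotarev's theorem this product can be made arbitrarily small.

\smallskip
\noindent$\bullet$ \emph{Genus $1$.} Write $\Gamma=X_G(K)=\Z P\oplus\Gamma_{\rm tors}$. Let $\Omega$ be an open subgroup of $X_G(K_v)$. For large $z$, the points in (ii) lie in at most $d$ cosets of $\Omega$, one for each pole of $j$. Since $\Gamma$ is infinite, $[\Gamma:\Gamma\cap\Omega]\to\infty$ as $\Omega$ shrinks. This gives (ii).

For (i), let $T$ be a cusp, defined over a finite Galois extension $L/K$. By the Manin--Drinfeld theorem \cite{Dr}, differences of cusps are torsion. Hence $[L:K]\,T$ differs by a torsion point from the trace of $T$, which lies in $\Gamma$. So there are integers $D\ge1$ and $a$ with
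$$DT=aP,\qquad D\,\Gamma_{\rm tors}=0.$$

For $R=iP+t$ with $t\in\Gamma_{\rm tors}$, put $u(R)=Di-a$. Suppose that $u(R)=ku'$ with $k\equiv1\pmod D$. Then $u'=Di'-a$ for some integer $i'$. The point $R'=i'P+t$ satisfies
\begin{equation}\label{divis}
R-T=k(R'-T),
\end{equation}
because $kt=t$, $(k-1)T=\frac{k-1}DaP$ and $ki'-\frac{k-1}Da=i$.

Exclude a finite set of places of $L$, so that at the others $X_G$ has good reduction and $j$ extends to a morphism on the smooth model. Apply Siegel's theorem to $X_G\setminus\{T\}$ over $L$. It gives a constant $C$ such that every $R'\in\Gamma$ with $|u(R')|>C$ is congruent to $T$ at some non-excluded place $w(R')$. If \eqref{divis} holds for such an $R'$, then $R$ is also congruent to $T$ at $w(R')$. So $j(R)$ is non-integral there.

Now write $u(R)=u_0u_1$, where $u_0>0$ is composed of primes dividing $D$ and $\gcd(u_1,D)=1$. The sum of the reciprocals of the primes in any invertible class modulo $D$ diverges. So for $y$ large enough, all $R$ outside a set of upper density less than $\varepsilon$ satisfy both of the following:
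\begin{itemize}
\item[$\star$] $u_0\le y$;
\item[$\star$] $u(R)$ has a prime factor in $(C,y]$ in every invertible class modulo $D$.
\end{itemize}
For such an $R$, choose a prime factor $\ell\in(C,y]$ with $\ell\equiv u_1\pmod D$. Take $u'=u_0\ell$ and $k=u_1/\ell$. Then \eqref{divis} holds with $C<u(R')\le y^2$. There are finitely many such $R'$, and the places of $K$ below the corresponding $w(R')$ form the required set $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{largeprimes}]
By Faltings' theorem, $X_G$ is $\PP^1_K$ or an elliptic curve of positive rank. Let $U=j^{-1}(J_G)\cap X_G(K)$. Each element of $J_G$ has exactly $[N_{\mathcal G(M)}(G):G]$ preimages in $U$, so we may count points in place of $j$-invariants. Up to a finite set, the complement of $U$ is the union of the images of $X_{G'}(K)$ over the admissible $G'\subsetneq G$.

In genus $0$ this complement is thin, so it has density $0$. The function $(H\circ j)^{1/d}$ is the height of an adelic metric on $\mathcal O(1)$. Schanuel's theorem for such heights \cite{Pe} gives $J_G(B)\sim\kappa B^{2/d}$.

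In genus $1$, each of these images is either finite or a coset of a finite index subgroup of $\Gamma=X_G(K)$. So, up to a finite set, $U$ is a nonempty union of cosets of a finite index subgroup $\Gamma_0$. We have
\begin{equation}\label{height}
\log H(j(R))=d\,\hat h(R)+O\bigl(1+\hat h(R)^{1/2}\bigr),
\end{equation}
where $\hat h$ is the canonical height relative to $K$ attached to the origin. Counting lattice points gives $J_G(B)\sim\kappa(\log B)^{r/2}$.

For a prime $p\nmid M$, let $W_p$ be the set of points with $p\mid A(E)$. By Proposition \ref{primepower} and Lemma \ref{product}, these points lift to one of finitely many geometrically irreducible ramified covers. So $W_p$ is thin in genus $0$ and finite in genus $1$. By Lemma \ref{local},
$$j\Bigl((U\cap V_z)\setminus\bigcup_{p\nmid M,\ p\le C(K,z)}W_p\Bigr)\subseteq J_G^*.$$
Letting $z\to\infty$ and applying Lemma \ref{density}, we obtain $J_G^*(B)\sim J_G(B)$ in genus $0$ and in rank $1$.

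For arbitrary rank it remains to find one $z$ for which $U\cap V_z$ has positive lower density. Take one of the cosets of $\Gamma_0$ that make up $U$. By Siegel's theorem it contains a non-cuspidal point $R_0$ with $v(j(R_0))<0$ for some $v$. The function $v\circ j$ is constant on $R_0+\Omega$ for some open subgroup $\Omega$ of the compact group $X_G(K_v)$. For large $z$, all but finitely many points of $R_0+(\Gamma_0\cap\Omega)$ therefore lie in $U\cap V_z$. Since $\Gamma_0\cap\Omega$ has finite index in $\Gamma$, this completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{countQ} and \ref{countK}, and of Corollary \ref{generic}}\label{proofs}

Let $M$ be the least common multiple of the levels of the types at primes $p\le19$. By Lemma \ref{twist} and Proposition \ref{primepower}, the group $\pm G_E(M)$ determines $A'(E)$. Let $N$ have no prime factor above $19$, and let $\nu'_N(B)$ count the non-CM $j\in K$ with $H(j)\le B$ and $A'=N$. Then
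\begin{equation}\label{sum}
\nu'_N(B)=\sum_GJ_G(B),\qquad\nu_N(B)=\sum_GJ_G^*(B),
\end{equation}
where both sums run over the same finite set of conjugacy classes of admissible groups. By Theorem \ref{largeprimes}, $N\in\Ai(K)$ as soon as $A'=N$ for infinitely many $j$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $N\in\Ai(K)$. Some type of level $N$ has infinitely many $K$-points, so it has genus at most $1$. The empty type and the prime power types of genus at most $1$ have levels $1,n,4,m,9,5,7,11,13$, apart from \ty{17B} and \ty{19B}. By Proposition \ref{pairs}, the pairs of genus at most $1$ that are not in \eqref{Ctypes} have the following levels, listed by row of Table \ref{genera}:
$$
\begin{array}{|c|c|c|c|c|}\hline
\ty{2B}&Y_c&\ty{4X7}&\ty{3B}&Z_b\\\hline
6,\,2m,\,10,\,14&3n,\,5n,\,7n&12,\,4m,\,20,\,28&15,\,21&5m,\,7m\\\hline
\end{array}
$$
The entries $28$ and $7m$ come from \ty{7S4}, so they require $\sqrt{-7}\in K$. Since $n(1)=2$ and $m(1)=3$, the number $N$ appears in (A), (B) or (C).

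For the converse, it suffices to give, for each listed $N$, a type of level $N$ that has infinitely many $K$-points and to which Proposition \ref{exact} applies.

\smallskip
\noindent$\bullet$ \emph{Genus $0$.} The $j$-line and the curves $Y_c$, $Z_b$, \ty{4X7}, \ty{9XE}, \ty{5B}, \ty{7B}, \ty{13B} are isomorphic to $\PP^1_K$. The pairs
$$[Y_c,\ty{3B}],\ [Y_c,\ty{5S4}],\ [Y_c,\ty{7B}],\ [\ty{2B},Z_b],\ [\ty{4X7},Z_b],\ [Z_b,\ty{5B}],\ [Z_b,\ty{7S4}]$$
have genus $0$, the last one existing when $\sqrt{-7}\in K$. Each of their factors has a $K$-rational cusp, and the unique point above a pair of such cusps is $K$-rational. So these curves are also isomorphic to $\PP^1_K$. This accounts for all of (A) and (B) except $11,20,21,28$ and $33$.

\smallskip
\noindent$\bullet$ \emph{Genus $1$.} The curves \ty{11Nn}, $[\ty{4X7},\ty{5S4}]$ and $[Z_1,\ty{7Nn}]$ have positive rank already over $\Q$ \cite[\S4 and Table 8]{DGJ}. They give $11$, $20$ and $21$. Lemma \ref{ranks} gives $28$ and $33$. For (C) we use the types \eqref{Ctypes}. Proposition \ref{exact} covers all of them except possibly $[Y_c,Z_1]$, whose level $3n$ is already in (A).
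\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
Here $\mathcal C_3$ is trivial and $\mathcal C_2=\{1,-1,2,-2\}$, with $n=2,4,8,8$ respectively. Parts (A) and (B) give the list \eqref{Qlist} without $104$, and the values $7m$ and $nm$ in (C) add nothing new.

By \cite[Table 8]{DGJ}, the curves $[Y_c,\ty{13B}]$ for $c=1,-1,-2$ are \ty{52a1}, \ty{208c1} and \ty{832h2}. The last has rank $1$ over $\Q$, so $104$ always occurs. The first two have rank $0$ over $\Q$, as do $X_0(17)=\ty{17a1}$ and $X_0(19)=\ty{19a1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{countK}]
Suppose first that some type of level $N$ is isomorphic to $\PP^1_K$, and let $d$ be the least degree of such a type. Every $j$ counted by $\nu'_N$ comes from a type of level $N$, so $\nu'_N(B)\ll B^{2/d}$. Proposition \ref{exact}(1) gives $\nu'_N(B)\gg B^{2/d}$. By Theorem \ref{largeprimes}, the dominant terms of \eqref{sum} come from curves $X_G\simeq\PP^1_K$ of degree $d$. Hence $\nu_N(B)\sim\nu'_N(B)\sim\kappa B^{2/d}$.

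Otherwise $\nu'_N(B)$ is bounded by a power of $\log B$, so every $G$ in \eqref{sum} with $J_G$ infinite has genus $1$. Let $r$ be the largest rank of the corresponding curves. The claim follows from Theorem \ref{largeprimes}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{countQ}]
For $N\notin\{11,21,104\}$ we read the least degree from Tables \ref{invariants} and \ref{genera}. In the order of the columns in the statement, it is attained by the $j$-line and by
$$Y_c,\quad Z_1,\quad\ty{5S4},\quad[Y_c,\ty{3B}]\text{ or }\ty{7B},\quad[Y_c,\ty{5S4}],\quad\ty{13B},\quad[Y_c,\ty{7B}],\quad[Z_1,\ty{5B}],\quad\ty{9XE}.$$

For $N=11,21,104$, the only type of level $N$ with infinitely many rational points is \ty{11Nn}, $[Z_1,\ty{7Nn}]$, $[Y_{-2},\ty{13B}]$ respectively \cite[Tables 1 and 8]{DGJ}. Their Mordell--Weil groups are $\Z$ (see \cite{Li}), $\Z\oplus\Z/3\Z$ and $\Z\oplus\Z/2\Z$. So $\nu_N(B)\ll\sqrt{\log B}$, and Theorem \ref{countK} applies with $r=1$.
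\end{proof}

\begin{remark}\label{constants}
By Proposition \ref{exact}(2) and Theorem \ref{largeprimes}, the points with $A(E)=N$ have density one on each of these three curves. Their $j$-maps have degrees $55$, $63$ and $28$.

By \cite[Theorem 1]{DGJ}, the image of a non-CM curve over $\Q$ is never a proper subgroup of \ty{11Nn} or \ty{7Nn}, and it never stabilizes two lines modulo $13$. The groups \ty{11Nn} and \ty{7Nn} are self-normalizing, and cubing is injective on $\Q$. So, away from finitely many rational points, the first two $j$-maps are injective and the third is two-to-one. If $P_N$ generates the Mordell--Weil group modulo torsion, then \eqref{height} gives
$$\kappa_{11}=\frac{2}{\sqrt{55\,\hat h(P_{11})}},\qquad\kappa_{21}=\frac{6}{\sqrt{63\,\hat h(P_{21})}},\qquad\kappa_{104}=\frac{2}{\sqrt{28\,\hat h(P_{104})}}.$$
\end{remark}

\section*{Appendix: Tables}

Table \ref{invariants} lists the invariants of the genus $0$ types of prime power level. They can be read from \cite{CP}, or from the $j$-maps. Table \ref{genera} is obtained from it by formula \eqref{genus}.

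\begin{table}[ht]
\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
&\ty{2B}&$Y_c$&\ty{4X7}&\ty{3B}&$Z_b$&\ty{9XE}&\ty{5B}&\ty{5Nn}&\ty{5S4}&\ty{7B}&\ty{7Ns}&\ty{7Nn}&\ty{7S4}&\ty{11A5}&\ty{13B}\\\hline
$d$&3&2&4&4&3&27&6&10&5&8&28&21&7&11&14\\
$e_2$&1&0&2&0&3&3&2&2&1&0&4&5&3&3&2\\
$e_3$&0&2&1&1&0&3&0&1&2&2&1&0&1&2&2\\
$e_\infty$&2&1&1&2&1&3&2&2&1&2&4&3&1&1&2\\\hline
\end{tabular}
\medskip
\caption{Types of prime power level and genus $0$}\label{invariants}
\end{table}

\begin{table}[ht]
\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|c|}\hline
&\ty{3B}&$Z_b$&\ty{9XE}&\ty{5B}&\ty{5Nn}&\ty{5S4}&\ty{7B}&\ty{7Ns}&\ty{7Nn}&\ty{7S4}&\ty{11A5}&\ty{13B}\\\hline
\ty{2B}&0&0&4&0&1&1&1&3&2&1&2&2\\
$Y_c$&0&1&2&1&1&0&0&3&3&1&1&1\\
\ty{4X7}&1&0&6&1&2&1&2&6&4&1&2&3\\
\ty{3B}&--&--&--&1&2&1&1&6&5&2&3&3\\
$Z_b$&--&--&--&0&1&1&2&3&1&0&1&2\\\hline
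\end{tabular}
\medskip
\caption{Genera of the fiber products}\label{genera}
\end{table}

\end{document}
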